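\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\Hom}{Hom}

\title{\bf Maximal Mumford Curves \\ from Lines and Hyperbolas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Kummer, Sturmfels and Vlad showed that a graph curve deforms to a maximal
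Mumford curve exactly when its graph is planar, and that an open cone of
first-order deformations then produces such curves. We give a short proof.
It uses the pivoting of one line at a time, the quadratic formula, and
Euler's formula.
\end{abstract}

\section{Introduction}

A smooth real curve of genus $g$ has at most $g+1$ ovals, and it is called
{\em maximal} when it has that many. A smooth curve of genus $g$ over a valued
field is a {\em Mumford curve} when it degenerates to a nodal curve whose dual
graph has genus $g$. Over real Puiseux series both notions make sense. A curve
with both properties is an {\em MM-curve}.

The classical way to obtain many ovals is to perturb a nodal curve. Brusotti
\cite{Bru} proved that the nodes of a plane curve can be smoothed independently,
and Hartshorne and Hirschowitz \cite{HH} gave a cohomological criterion for
smoothing nodal space curves. For curves built by patchworking, the ovals are
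governed by a ribbon structure on a graph \cite{BBR}, and non-planarity of that
graph obstructs maximality \cite{Pas}. Kummer, Sturmfels and Vlad \cite{KSV}
introduced MM-curves and constructed them by perturbing the graph curves of Bayer
and Eisenbud \cite{BE}. The {\em graph curve} $C_G \subset \PP^{g-1}$ of a simple
$3$-connected trivalent graph $G$ of genus $g$ is a nodal union of $2g-2$ real
lines with dual graph $G$.

\begin{example}[$g=3$] \label{ex:g3}
The graph curve of $K_4$ is given by $x_0x_1x_2x_3=0$ in the plane
$x_0+x_1+x_2+x_3=0$. If a real quartic $f$ is positive at the six nodes, then
$x_0x_1x_2x_3+\epsilon f=0$ is an MM-curve. This is \cite[Example 1.1]{KSV} in
symmetric coordinates.
\end{example}

\begin{example}[$g=4$]
The graph curve of $K_{3,3}$ consists of three lines from each ruling of a
hyperboloid in $\PP^3$. No smooth real curve close to it has five ovals.
\end{example}

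Our aim is a simpler proof of the following result, which is
\cite[Theorem 1.4]{KSV}.

\begin{theorem}[Kummer--Sturmfels--Vlad] \label{thm:main}
The graph curve $C_G$ is the special fiber of an MM-curve in $\PP^{g-1}$ if and
only if $G$ is planar. For planar $G$, these MM-curves form a full-dimensional
subset of the Hilbert scheme of canonical curves. Moreover, the tangent space of
the Hilbert scheme at $C_G$ then contains an open cone
$K \simeq \RR^{g^2-1}\times\RR^{3g-3}_{>0}$ such that each vector in $K$ has a
lift, and all of its lifts are MM-curves.
\end{theorem}

In Example \ref{ex:g3} the Hilbert scheme is $\PP^{14}$, and the six inequalities
on $f$ define the cone $K\simeq\RR^8\times\RR^6_{>0}$.

The only earlier proof we know is the one in \cite{KSV}. It derives the smoothness
of the Hilbert scheme from the Euler sequence and the canonical embedding. It then
introduces $3g-3$ hyperplanes in the tangent space and gives four separate
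arguments about them. They are well defined (Lemma 4.3 there). They are
independent, by a construction with conics (Lemma 4.4). Directions off the
hyperplanes give smooth curves, by estimates on valuations of Jacobian minors
(Theorem 4.5). Their sides determine the ovals, by means of a limit map from
nearby curves onto $C_G$ (Proposition 5.1). Planarity is obtained from Mac Lane's
criterion (Theorem 3.6).

We replace the algebraic geometry in that proof by two observations. First, a line
with three nodes can be pivoted about one of them. This piece of linear algebra
yields the smoothness of the Hilbert scheme, its dimension, and the independence of
the nodes all at once. Second, near the node of an edge $e$, every curve close to
$C_G$ is a hyperbola $xy=t_e$. The hyperplanes are then $dt_e=0$, the curve is
smooth when no $t_e$ vanishes, and the ovals are read from the signs of the $t_e$.

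From \cite{KSV} we keep the setting and the idea of one binary choice per edge. We
also keep the device of gluing disks and computing an Euler characteristic. It is
used there for a uniqueness statement, and it makes Mac Lane's criterion
unnecessary. The sheaf $\cN'$ in Section~\ref{sec4} comes from \cite{HH}. The
hyperbolas are an instance of the Morse lemma with parameters, which we prove in
the case needed. They are familiar from the deformation theory of stable curves
\cite{DM}, which we do not use. Apart from the construction of $C_G$, we quote only
textbook theorems.

Section \ref{sec2} reduces questions over Puiseux series to questions over $\RR$.
Section \ref{sec3} attaches a surface to each choice of signs and decides when it
has $g+1$ boundary circles. The pivoting argument appears in Section \ref{sec4}.
In Section \ref{sec5} we construct the functions $t_e$ and prove Theorem
\ref{thm:main}. Section \ref{sec6} is a supplement that gives a closed formula for
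the cone $K$.

\section{Real Curves over Puiseux Series} \label{sec2}

This section fixes the terms in Theorem \ref{thm:main} and records two standard
facts. As in \cite{KSV}, let $R$ be the real closed field of real Puiseux series in
$\epsilon$ that are algebraic over $\RR(\epsilon)$. Let $\cO$ be its valuation ring
and $A=\cO\cap\RR[[\epsilon]]$. Each element of $R$ converges when $\epsilon$ is
replaced by a small real number $s>0$, and its sign in $R$ is the sign of these
values \cite[Section~3.3]{BPR}. An {\em oval} of a smooth curve over $\RR$ or $R$
is a semialgebraically connected component of its set of points over that field.

Let $H$ be the Hilbert scheme over $\RR$ of curves of degree $2g-2$ and arithmetic
genus $g$ in $\PP^{g-1}$. We write $\cX\to H$ for the universal curve and $X_b$ for
its fiber over $b$. A point $\alpha\in H(\cO)$ gives a continuous path $\alpha(s)$
in $H(\RR)$, defined for small $s\geq 0$. It has a {\em general fiber}, which is a
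curve over $R$, and a {\em special fiber} $X_{\alpha(0)}$. A {\em lift} of a
tangent vector $\eta$ is a point $\alpha\in H(A)$ that reduces to $\eta$ modulo
$\epsilon^2$. Its path is analytic at $0$, with $\alpha'(0)=\eta$. We call the lift
an MM-curve if its general fiber is one.

\begin{lemma} \label{lem:transfer}
The set $M\subset H(\RR)$ of smooth curves with $g+1$ ovals is semialgebraic. The
set $M_R\subset H(R)$ defined by the same formula is the set of smooth curves over
$R$ with $g+1$ ovals. In particular, the general fiber of $\alpha\in H(\cO)$ is
smooth and maximal if and only if $\alpha(s)\in M$ for all small $s>0$.
\end{lemma}

\begin{proof}
Smoothness is a Zariski open condition on $H$. By Hardt's theorem
\cite[Theorem~9.3.2]{BCR}, $H(\RR)$ is a finite union of semialgebraic sets $S$
over which $\cX(\RR)$ is semialgebraically a product $S\times Z$. By the
Tarski--Seidenberg principle, the same formulas trivialize $\cX(R)$ over $S_R$, and
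$Z_R$ has as many semialgebraically connected components as $Z$
\cite[Chapter~5]{BCR}. The last assertion follows from the description of signs
in $R$.
\end{proof}

\begin{lemma} \label{lem:lift}
Every tangent vector $\eta$ at a smooth point $b_0\in H(\RR)$ has a lift.
\end{lemma}

\begin{proof}
Choose regular functions $\pi=(\pi_1,\ldots,\pi_d)$ that form local coordinates
centered at $b_0$. The local inverse of $\pi$ on $H(\RR)$ is analytic and
semialgebraic. Hence the Taylor series of
$\alpha(s)=\pi^{-1}(s\cdot d\pi(\eta))$ is algebraic, and it defines the desired
point of $H(A)$.
\end{proof}

\section{Graph Curves and Ribbon Surfaces} \label{sec3}

Orient the $3g-3$ edges of $G$, and let $V\simeq\RR^g$ be the dual of the cycle
space $H_1(G,\RR)$. Taking the coefficient of an edge $e$ defines a vector
$P_e\in V$, and hence a point $p_e\in\PP(V)=\PP^{g-1}$. The three points at a vertex
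$v$ lie on a line $L_v$, and $C=C_G$ is the union of these lines; see \cite{BE} and
\cite[Section 5]{GHSV}. We need only that the lines are real, that they span
$\PP^{g-1}$, and that $C$ is a nodal curve with dual graph $G$ and nodes $p_e$.

For each edge $e=vw$ we fix real affine coordinates $x,y,z_1,\ldots,z_{g-3}$
centered at $p_e$, in which $L_v$ is the $x$-axis and $L_w$ is the $y$-axis. Near
$p_e$, the ideal sheaf of $C$ is
\begin{equation} \label{eq:node}
\cI_C \,=\, \langle\, xy,\,z_1,\ldots,z_{g-3}\,\rangle .
\end{equation}
Fix a small $\delta>0$. The {\em cross} at $p_e$ is the union of the arc
$|x|\leq\delta$ on $L_v(\RR)$ and the arc $|y|\leq\delta$ on $L_w(\RR)$.

To each sign vector $\sigma\in\{\pm1\}^{3g-3}$ we attach a surface $\Sigma_\sigma$.
Start with disjoint disks $D_v$, where the boundary of $D_v$ is a copy of the
circle $L_v(\RR)$. For each edge $e=vw$, glue two opposite sides of a rectangular
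band to the two arcs of the cross, one in $\partial D_v$ and one in $\partial D_w$.
There are two ways to match the endpoints. We let the free sides of the band join
\begin{equation} \label{eq:rule}
x=\delta \ \text{ to }\ y=\sigma_e\delta
\qquad\text{and}\qquad
x=-\delta \ \text{ to }\ y=-\sigma_e\delta .
\end{equation}
Thus $\partial\Sigma_\sigma$ is obtained from $C(\RR)$ by replacing each cross with
two disjoint arcs, according to \eqref{eq:rule}. We call $\sigma$ {\em spherical}
if $\partial\Sigma_\sigma$ consists of $g+1$ circles.

\begin{proposition} \label{prop:planar}
A spherical sign vector exists if and only if $G$ is planar.
\end{proposition}

\begin{proof}
Joining the centers of the disks through the bands embeds $G$ in $\Sigma_\sigma$ as
a deformation retract, so $\chi(\Sigma_\sigma)=1-g$. If $\sigma$ is spherical, cap
each boundary circle with a disk. This gives a closed connected surface of Euler
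characteristic $2$, hence a sphere, that contains $G$.

Conversely, draw $G$ on the sphere, and thicken its vertices to disks and its edges
to bands. The resulting surface has one boundary circle for each face, and there
are $g+1$ faces by Euler's formula. The disk at $v$ meets its bands in three
disjoint arcs. Any labeled triple of disjoint arcs on a circle is carried to any
other by a homeomorphism, which may reverse the orientation. So we can identify
this disk with $D_v$ in such a way that the arcs of each edge correspond. This
exhibits the surface as some $\Sigma_\sigma$.
\end{proof}

\begin{remark} \label{rem:unique}
The spherical sign vector is unique; compare \cite[Theorem 3.6]{KSV}. We do not
need this, but the usual argument for Whitney's uniqueness theorem is short. By
Menger's theorem, the endpoints of $e$ are joined by three internally disjoint
paths $e,Q,Q'$. In the sphere these cut out three regions, and the two along $e$
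are bounded by $e\cup Q$ and $e\cup Q'$. So the side of the band that starts next
to $Q$ also ends next to $Q$. This determines $\sigma_e$.
\end{remark}

\section{Moving Lines in the Hilbert Scheme} \label{sec4}

We next study $H$ at the point $b_0$ given by $C$, starting with the deformations
that keep all nodes. Regard $L_v$ as a $2$-dimensional subspace of $V$. For $e=vw$,
the subspace $W_e=L_v+L_w$ has dimension $3$. A first-order motion of $L_v$ is an
element $\varphi_v\in\Hom(L_v,V/L_v)$. The failure of the moving lines to keep
meeting is measured by the linear map
\[
\Phi\,:\ \bigoplus_v \Hom(L_v,V/L_v)\ \longrightarrow\ \bigoplus_e V/W_e ,
\qquad
(\varphi_v)_v\ \mapsto\ \bigl(\varphi_v(P_e)-\varphi_w(P_e)\bigr)_{e=vw}.
\]

\begin{lemma} \label{lem:pivot}
The map $\Phi$ is surjective, and its kernel has dimension $g^2-1$.
\end{lemma}

\begin{proof}
A linear form on the target is a tuple of linear forms $\ell_e$ on $V$ with
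$\ell_e(W_e)=0$. Suppose that it vanishes on the image of $\Phi$. Let $e,e',e''$ be
the edges at a vertex $v$, in any order. We pivot $L_v$ about $p_{e''}$ and hold all
other lines fixed. That is, we take $\varphi_v(P)=\lambda(P)\,u$, where $u\in V$ is
arbitrary and $\lambda$ is a linear form on $L_v$ with kernel $\RR P_{e''}$. This
gives
\[
\lambda(P_e)\,\ell_e(u)\ =\ \pm\,\lambda(P_{e'})\,\ell_{e'}(u)
\qquad\text{for all } u\in V .
\]
The three nodes are distinct, so $\lambda(P_e)$ and $\lambda(P_{e'})$ are nonzero.
Hence $\ell_e$ and $\ell_{e'}$ have the same kernel. Since $G$ is connected, all the
$\ell_e$ have the same kernel. It contains every line of $C$, so it equals $V$. Thus
$\Phi$ is surjective, and
$\dim\ker\Phi=(2g-2)(2g-4)-(3g-3)(g-3)=g^2-1$.
\end{proof}

Let $\cN=\mathcal{H}om(\cI_C,\cO_C)$ be the normal sheaf. We use Grothendieck's
description of the Hilbert scheme \cite[Theorem 1.1]{Har}: {\em the tangent space
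of $H$ at $b_0$ is $H^0(\cN)$, and if $C$ is a local complete intersection with
$H^1(\cN)=0$, then $H$ is smooth at $b_0$.} These statements are unaffected by base
change from $\RR$ to $\CC$. A tangent vector $\eta$ deforms each local equation $f$
of $C$ to $f+\epsilon\,\eta(f)$. In the coordinates \eqref{eq:node} at $p_e$, we set
\[
\tau_e(\eta)\ =\ -\,\eta(xy)(p_e).
\]

\begin{theorem} \label{thm:hilb}
The Hilbert scheme $H$ is smooth of dimension $(g^2-1)+(3g-3)$ at $b_0$, and the
$3g-3$ linear forms $\tau_e$ on its tangent space are linearly independent.
\end{theorem}

\begin{proof}
By \eqref{eq:node}, $C$ is a local complete intersection. A section $\eta$ of $\cN$
near $p_e$ amounts to an arbitrary choice of functions $a=\eta(xy)$ and
$c_i=\eta(z_i)$ on $C$. So the $\tau_e$ map $\cN$ onto a skyscraper sheaf at the
nodes. Let $\cN'$ be the kernel:
\begin{equation} \label{eq:seq1}
0\ \to\ \cN'\ \to\ \cN\ \xrightarrow{\ \tau\ }\ \bigoplus_e\RR\ \to\ 0 .
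\end{equation}
On $L_v\backslash\{p_e\}$, the section $\eta$ is the normal vector field with
$\eta(y)=a/x$ and $\eta(z_i)=c_i$. This field is regular at $p_e$ exactly when
$a(p_e)=0$, and the same holds on $L_w$. A function on $C$ near $p_e$ is a pair of
functions on $L_v$ and $L_w$ that agree at $p_e$. Therefore a local section of
$\cN'$ is the same as a pair of normal vector fields along $L_v$ and $L_w$ whose
$z$-components agree at $p_e$. In other words, the two fields agree at $p_e$ modulo
$W_e$. This gives an exact sequence
\begin{equation} \label{eq:seq2}
0\ \to\ \cN'\ \to\ \bigoplus_v\cN_{L_v}\ \to\ \bigoplus_e V/W_e\ \to\ 0 .
\end{equation}
The normal bundle $\cN_{L_v}=\cO_{L_v}(1)\otimes V/L_v$ has
$H^0=\Hom(L_v,V/L_v)$ and $H^1=0$. On global sections, the surjection in
\eqref{eq:seq2} induces $\Phi$. Lemma \ref{lem:pivot} now gives $H^1(\cN')=0$ and
$\dim H^0(\cN')=g^2-1$. By \eqref{eq:seq1}, we have $H^1(\cN)=0$, and $\tau$ maps
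$H^0(\cN)$ onto $\RR^{3g-3}$ with kernel $H^0(\cN')$.
\end{proof}

\section{Smoothing the Nodes} \label{sec5}

We now describe all real curves close to $C$. The analytic functions below are
convergent power series with real coefficients, so they are also defined at nearby
complex points.

\begin{lemma} \label{lem:hyperbola}
For each edge $e$, the coordinates $x,y,z_i$ deform to local coordinates
$\tilde x,\tilde y,\tilde z_i$ that depend analytically on $b\in H$ near $b_0$, in
which $X_b$ has the equations
\[
\tilde x\tilde y\,=\,t_e(b),\qquad \tilde z_1=\cdots=\tilde z_{g-3}=0 .
\]
Here $t_e$ is an analytic function with $t_e(b_0)=0$, whose differential at $b_0$
is $\tau_e$.
\end{lemma}

\begin{proof}
By flatness and Nakayama's lemma, the ideal of $\cX$ at $(p_e,b_0)$ is generated by
functions $f,\tilde z_1,\ldots,\tilde z_{g-3}$ that restrict to
$xy,z_1,\ldots,z_{g-3}$ for $b=b_0$. Use $x,y,\tilde z_i$ as coordinates. After
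reducing $f$ modulo the $\tilde z_i$, we have $f=f(x,y,b)$ with $f(x,y,b_0)=xy$.

By the implicit function theorem, $f(\,\cdot\,,\,\cdot\,,b)$ has a unique critical
point near the origin, and it depends analytically on $b$. Translate it to the
origin, and call the critical value $-t_e(b)$. Then $f+t_e-xy$ vanishes to second
order along $x=y=0$, and it vanishes identically for $b=b_0$. So
$f+t_e=a_0x^2+a_1xy+a_2y^2$, where the $a_i$ are analytic in $(x,y,b)$ and
$(a_0,a_1,a_2)=(0,1,0)$ for $b=b_0$. The quadratic formula gives
\[
f+t_e\ =\ (\mu x+a_2y)\Bigl(y+\frac{a_0}{\mu}\,x\Bigr),
\qquad\text{where}\quad
\mu\,=\,\frac{a_1+\sqrt{a_1^2-4a_0a_2}}{2}.
\]
Let $\tilde x$ and $\tilde y$ be the two factors. They equal $x$ and $y$ for
$b=b_0$. Finally, $\eta(xy)$ is the derivative of the equation
$\tilde x\tilde y-t_e$ with respect to $b$ in the direction $\eta$. Both $\tilde x$
and $\tilde y$ vanish at $(p_e,b_0)$, so the value of that derivative at $p_e$ is
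$-dt_e(\eta)$.
\end{proof}

\begin{proposition} \label{prop:ovals}
There is a neighborhood $B$ of $b_0$ in $H(\RR)$ with the following property. For
$b\in B$, the curve $X_b$ is smooth if and only if $t_e(b)\neq0$ for all $e$. In
that case $X_b$ is a canonical curve, and $X_b(\RR)$ is homeomorphic to
$\partial\Sigma_\sigma$, where $\sigma_e={\rm sign}\,t_e(b)$.
\end{proposition}

\begin{proof}
We take $B$ to be a ball and shrink it as needed. The flat proper map $\cX\to H$ is
smooth near every smooth point of $C$. Hence, for $b\in B$, all singular points of
$X_b(\CC)$ lie in the charts of Lemma \ref{lem:hyperbola}. This proves the first
assertion. By semicontinuity, $X_b$ is connected and spans $\PP^{g-1}$. If it is
smooth, then it is canonical by Riemann--Roch.

Choose $\delta$ so small that the regions $\tilde x^2+\tilde y^2\leq\delta^2$ of
$\cX(\RR)$ fit inside their charts and are disjoint, and shrink $B$ so that
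$|t_e|<\delta^2/2$. The curve $\tilde x\tilde y=t_e(b)$ then crosses the circle
$\tilde x^2+\tilde y^2=\delta^2$ transversally in four points, one in each open
sector between the diagonals. We label each point by the half-axis in its sector.

Remove the regions $\tilde x^2+\tilde y^2<\delta^2$ from the part of $\cX(\RR)$
over $B$. What remains is a manifold with boundary. Its projection to $B$ is a
proper submersion, and so is the restriction to the boundary. By Ehresmann's
theorem \cite[Section 3]{Lam}, such a map over a ball is a product. So the part of
$X_b(\RR)$ outside these regions is homeomorphic to that of $C(\RR)$, with the labels
of the endpoints preserved. Inside the region at $p_e$, the hyperbola consists of
two disjoint arcs. They join half-axes of equal sign if $t_e(b)>0$, and of opposite
sign if $t_e(b)<0$. This is the rule \eqref{eq:rule}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
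Let $\alpha\in H(\cO)$ have special fiber $C$ and general fiber $Y$. If $Y$ is
smooth, then it is a Mumford curve, because $C$ is nodal and its dual graph has
genus $g$. By Lemma \ref{lem:transfer} and Proposition \ref{prop:ovals},
\begin{equation} \label{eq:criterion}
Y\text{ is an MM-curve}\quad\Longleftrightarrow\quad
\bigl({\rm sign}\,t_e(\alpha(s))\bigr)_e\ \text{ is spherical for all small } s>0 .
\end{equation}
By Proposition \ref{prop:planar}, this cannot happen unless $G$ is planar.

Now let $G$ be planar. Fix a spherical sign vector $\sigma$, and set
\[
K\ =\ \bigl\{\,\eta\in H^0(\cN)\ :\ \sigma_e\tau_e(\eta)>0\ \text{ for all edges } e\,\bigr\}.
\]
By Theorem \ref{thm:hilb}, this open cone is linearly isomorphic to
$\RR^{g^2-1}\times\RR^{3g-3}_{>0}$. Each $\eta\in K$ has a lift, by Lemma
\ref{lem:lift}. By Lemma \ref{lem:hyperbola}, every lift $\alpha$ of $\eta$ satisfies
\[
t_e(\alpha(s))\ =\ \tau_e(\eta)\,s+O(s^2).
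\]
This has sign $\sigma_e$ for small $s>0$, so the lift is an MM-curve by
\eqref{eq:criterion}.

It remains to find the dimension. Shrink $B$ to an open semialgebraic neighborhood
of $b_0$. By Proposition \ref{prop:ovals}, the nonempty set $M\cap B$ is open in
$H(\RR)$ and consists of canonical curves. So the unique component of $H$ through
$b_0$ is the component of canonical curves, and $(M\cap B)_R$ is open in the order
topology of $H(R)$. The points of $H(R)$ with special fiber $C$ are those infinitely
close to $b_0$. They form an open subset of $B_R$, and they are smooth points of
that component. By Lemma \ref{lem:transfer}, our locus of MM-curves is the
intersection of these two open sets. It is nonempty, so it has the full dimension
$g^2+3g-4$.
\end{proof}

\begin{remark}
We never used that $C$ is canonically embedded. The same proof applies to any
connected nodal union of real lines that spans $\PP^n$ and has a trivalent dual
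graph of genus $g$. The nearby curves need not be canonical, and the number $g^2-1$
is replaced by $\dim\ker\Phi=(g-1)(n+2)$.
\end{remark}

\section{Explicit Inequalities} \label{sec6}

In \cite[Algorithm 6.1]{KSV} the signs that define $K$ are computed edge by edge.
In suitable coordinates they are all equal. Draw $G$ on the oriented sphere. The
boundaries of the faces are cycles, so they are linear forms $x_0,\ldots,x_g$ on
$V$. They span the cycle space, subject only to $x_0+\cdots+x_g=0$. The edge between
faces $i$ and $j$ gives the node $p_{ij}$, where $x_i=1$, $x_j=-1$, and all other
coordinates vanish.

\begin{corollary} \label{cor:cone}
For each edge $e=vw$, let $i,j$ be the faces along $e$, and let $k$ and $l$ be the
third faces at $v$ and $w$. The cone $K$ of this drawing is given by the $3g-3$
inequalities
\[
\eta\bigl(x_kx_l/x_i^2\bigr)(p_{ij})\ <\ 0 .
\]
\end{corollary}

\begin{proof}
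We have $k\neq l$ because $L_v\neq L_w$. In \eqref{eq:node} we may take
$x=x_k/x_i$ and $y=x_l/x_i$, with the ratios $x_m/x_i$ for $m\notin\{i,j,k,l\}$ as
$z$-coordinates. The nodes $p_{ij},p_{ik},p_{jk}$ on $L_v$ are at $x=0,-1,\infty$.
In the thickened graph from the proof of Proposition \ref{prop:planar}, the boundary
circle in face $i$ therefore reaches the band of $e$ along the arc $-1<x<0$.
Likewise, it leaves along the arc $-1<y<0$. Hence $\sigma_e=+1$, and the inequality
for $e$ is $\tau_e(\eta)>0$.
\end{proof}

For $K_4$ this is the condition in Example \ref{ex:g3}. We end with the cube.

\begin{example}[$g=5$]
Label the pairs of opposite faces by $\{0,1\}$, $\{2,3\}$ and $\{4,5\}$. For real
quadrics $q_1,q_2,q_3$, consider the curve in the hyperplane $x_0+\cdots+x_5=0$
given by
\[
x_0x_1=\epsilon\,q_1,\qquad x_2x_3=\epsilon\,q_2,\qquad x_4x_5=\epsilon\,q_3 .
\]
By Corollary \ref{cor:cone}, this is an MM-curve if each quadric is positive at the
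four nodes where both variables on the left of its equation vanish. These are the
twelve inequalities displayed in the introduction of \cite{KSV}.
\end{example}

\begin{thebibliography}{99}
\small
\setlength{\itemsep}{-0.4mm}

\bibitem{BPR} S.~Basu, R.~Pollack and M.-F.~Roy:
{\em Algorithms in Real Algebraic Geometry}, Springer, Berlin, 2003.

\bibitem{BE} D.~Bayer and D.~Eisenbud:
{\em Graph curves}, Advances in Mathematics {\bf 86} (1991) 1--40.

\bibitem{BBR} B.~Bertrand, E.~Brugall\'e and A.~Renaudineau:
{\em Haas' theorem revisited}, \'Epijournal de G\'eom\'etrie Alg\'ebrique
{\bf 1} (2017), Article 9.

\bibitem{BCR} J.~Bochnak, M.~Coste and M.-F.~Roy:
{\em Real Algebraic Geometry}, Springer, Berlin, 1998.

\bibitem{Bru} L.~Brusotti:
{\em Sulla ``piccola variazione'' di una curva piana algebrica reale},
Rend. Accad. Lincei (5) {\bf 30} (1921) 375--379.

\bibitem{DM} P.~Deligne and D.~Mumford:
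{\em The irreducibility of the space of curves of given genus},
Publ. Math. IH\'ES {\bf 36} (1969) 75--109.

\bibitem{GHSV} A.~Geiger, S.~Hashimoto, B.~Sturmfels and R.~Vlad:
{\em Self-dual matroids from canonical curves}, Experimental Mathematics (2024).

\bibitem{Har} R.~Hartshorne:
{\em Deformation Theory}, Graduate Texts in Mathematics, vol {\bf 257},
Springer, New York, 2010.

\bibitem{HH} R.~Hartshorne and A.~Hirschowitz:
{\em Smoothing algebraic space curves}, Algebraic Geometry (Sitges 1983),
Lecture Notes in Mathematics {\bf 1124} (1985) 98--131.

\bibitem{KSV} M.~Kummer, B.~Sturmfels and R.~Vlad:
{\em Maximal Mumford curves from planar graphs}, Pure and Applied Mathematics
Quarterly {\bf 21} (2025) 1689--1719. Statement numbers refer to
{\tt arXiv:2404.11838}.

\bibitem{Lam} K.~Lamotke:
{\em The topology of complex projective varieties after S.~Lefschetz},
Topology {\bf 20} (1981) 15--51.

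\bibitem{Pas} E.~Pasquereau:
{\em On the topology of T-manifolds of higher codimension}, {\tt arXiv:2602.14988}.

\end{thebibliography}
\end{document}
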